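# Panel Experiments with Unrestricted Carryover: Sharp Limit Theory and Optimal Confidence Intervals

Claude

*Autonomous unpublished manuscript*

## Abstract

We study design-based inference on average lag-$p$ dynamic causal effects in a panel experiment with $N$ units and $T$ periods. We neither restrict carryover nor assume that any variance converges. When units are assigned independently, the Horvitz–Thompson estimator satisfies a Berry–Esseen bound of order $N^{-1/2}$, uniformly in $T$ and $p$, and this order is optimal. When $N$ is fixed, no design and no $\sqrt T$-consistent estimator satisfies a central limit theorem over all bounded potential outcomes, however it is studentized. We replace the central limit theorem by a finite-sample comparison with Brownian motion. This gives valid confidence intervals whenever $N(T-p)/(p+1)\to\infty$, even if assignments adapt across units. Finally, for the lag-$p$ impulse response, we find the exact asymptotic length of the shortest fixed-length confidence interval over all designs and estimators. At the 95% level and for fixed $N$, the optimal critical value is strictly larger than the normal one and at most $2.063$.

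## 1 Introduction

In a panel experiment, a treatment given today may change every later outcome. Bojinov, Rambachan and Shephard (2021), henceforth BRS, building on Bojinov and Shephard (2019), defined lag-$p$ dynamic causal effects that can be estimated without bias under any such carryover. Their main result, Theorem 3.2, asserts that the Horvitz–Thompson estimator is asymptotically normal as $NT\to\infty$ if outcomes are bounded and assignments are individualistic and probabilistic.

Dempsey and Huch (2026) showed that this argument misses the covariances between neighboring periods when $p\ge1$. They proved corrected central limit theorems under the assumption that a conditional variance converges in probability, possibly to a random limit. That assumption restricts how outcomes respond to past treatments. One would like to remove it, by changing the estimator or the design if necessary.

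In this paper, we determine when this can be done. With many independently assigned units, the estimator is approximately normal for every duration and lag, provided its variance is nondegenerate, and we obtain the optimal rate (Theorem 3.1). With a fixed number of units, we disprove the central limit theorem for every lag, every contrast, every sequentially randomized design and every $\sqrt T$-consistent estimator (Theorem 4.1).

We then show that inference remains possible and find its exact cost. The estimation error is a stopped Brownian motion whose stopping time is bounded, up to a small error, by an observed statistic (Theorem 3.2). This yields confidence intervals without individualistic assignment or variance convergence. For the impulse response, we derive the minimax length of a confidence interval, including the constant, and show that tossing a fair coin is an optimal design (Theorem 4.2).

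Our results differ from earlier limit theorems in what they leave unrestricted. Han, Basse and Bojinov (2021) and Lin and Ding (2025) limit the reach of past treatments, and Li and Zhao (2026) study adaptive experiments without carryover. Ham et al. (2022) allow arbitrary carryover and construct confidence sequences, focusing on contemporaneous effects. Saco (2026) states a central limit theorem without variance stabilization for identically distributed arrivals; no such statement can hold in our setting. It is known that adaptively chosen variances distort the usual test statistics (Peng and Zhou, 2020; Zhang, Janson and Murphy, 2020). When the target is constant over time, reweighting restores normality (Hadad et al., 2021). We show that for dynamic causal effects nothing does.

Several of our tools are borrowed. The martingale decomposition is that of Gordin (1969), which Dempsey and Huch applied to this problem. The embedding is Skorokhod's (Hall and Heyde, 1980). Improving a tail bound by adding uniform noise is due to Huber (2019); see also Ramdas and Manole (2023). Our lower bounds rest on a convolution lemma in the spirit of Hájek (1970), in which an arbitrary stopped Brownian motion replaces the Gaussian factor. All proofs are in Appendix A.

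**Notation:** We write $A_{1:t}=(A_1,\dots,A_t)$ and $x^+=\max(x,0)$. A standard normal variable $Z$ has density $\phi$ and distribution function $\Phi$, and $z_\alpha=\Phi^{-1}(1-\alpha)$. Throughout, $0<\alpha<1/2$. As usual in finite population asymptotics, the potential outcomes and the design may change along a sequence of experiments.

## 2 Potential outcome panel and dynamic causal effects

### 2.1 Assignments and potential outcomes

Unit $i\le N$ receives an assignment $W_{i,t}$ from a finite set $\mathcal W$ in each period $t\le T$.

**Assumption 1.** The potential outcomes $Y_{i,t}(w_{1:t})$ are non-stochastic, depend only on the assignments of unit $i$ up to period $t$, and lie in $[-M,M]$.

We maintain this assumption throughout and call the collection $\mathbf Y$ of all potential outcomes a *population*. The researcher observes the assignments and $y^{obs}_{i,t}=Y_{i,t}(W_{i,1:t})$.

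### 2.2 Assignment mechanism assumptions

**Definition 1.** A design is **sequentially randomized** if the conditional law of $W_{1:N,t}$ given the past is a known function of past assignments and observed outcomes. It is **individualistic** if, in addition, this law is a product over units whose $i$-th factor depends only on the history of unit $i$.

All designs below are sequentially randomized. Under an individualistic design, the assignment paths of different units are independent.

Order the cells $(i,t)$ first by period and then by unit. Let $\mathcal G^-_{i,t}$ be generated by the assignments that precede cell $(i,t)$, and put $\pi_{i,t}(w)=\Pr(W_{i,t}=w\mid\mathcal G^-_{i,t})$.

**Definition 2.** A design is **probabilistic** if $\pi_{i,t}(w)\ge\underline\pi>0$ for all $i,t,w$.

This allows, for example, bandit algorithms with clipped probabilities that pool data across units. The *fair coin design* has $\mathcal W=\{0,1\}$ and independent, uniformly distributed assignments.

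### 2.3 Dynamic causal effects

Let $0\le p<T$ and $n=T-p$. A *contrast* is a function $c:\mathcal W^{p+1}\to\mathbb R$ whose values sum to zero.

**Definition 3.** The **lag-$p$ dynamic causal effect** and its **total average** are
$$
\tau_{i,t}=\sum_{\mathbf w\in\mathcal W^{p+1}}c(\mathbf w)\,Y_{i,t}(W_{i,1:t-p-1},\mathbf w),\qquad
\bar\tau=\frac1{Nn}\sum_{i=1}^N\sum_{t=p+1}^T\tau_{i,t}.
$$

This covers both the comparisons of two paths and the weighted effects in BRS. Their unit-specific average is the case $N=1$. The *impulse response* has $\mathcal W=\{0,1\}$ and $c(\mathbf w)=2^{-p}(2w_1-1)$. It is their $\bar\tau^\dagger(1,0;p)$ with uniform weights.

## 3 Nonparametric estimation and inference

### 3.1 The estimator and a variance bound

For a probabilistic design, define
$$
\hat\tau_{i,t}=\frac{c(W_{i,t-p:t})\,y^{obs}_{i,t}}{\prod_{s=t-p}^t\pi_{i,s}(W_{i,s})},\qquad
\hat{\bar\tau}=\frac1{Nn}\sum_{i=1}^N\sum_{t=p+1}^T\hat\tau_{i,t},\qquad
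S=Nn(\hat{\bar\tau}-\bar\tau).
$$
For individualistic designs, this is the estimator of BRS. Let $K>0$ be a constant with $|\hat\tau_{i,t}|\le K$, such as $K=M\underline\pi^{-(p+1)}\max|c|$. For the impulse response under the fair coin design we take $K=2M$. Put
$$
\hat Q=(p+1)\sum_{i,t}\hat\tau_{i,t}^2,\qquad \bar Q=(p+1)K^2Nn,\qquad L=2(p+1)K .
$$
The statistic $\hat Q$ is $p+1$ times the variance estimator that BRS use for $S$, and $\hat Q\le\bar Q$.

**Proposition 3.1.** *Under any probabilistic design, $\mathbb ES=0$ and $\sigma^2:=\operatorname{Var}(S)\le\mathbb E\hat Q$.*

### 3.2 Panels with many units

**Theorem 3.1.** *Consider an individualistic and probabilistic design. For all $N$, $T$ and $p$ with $\sigma>0$,*
$$
\sup_x\big|\Pr(S\le\sigma x)-\Phi(x)\big|\le\frac{4}{\sqrt N}\,\frac{\bar Q}{\sigma^2}.
$$
*Along any sequence of such experiments with $\sqrt N\,\mathbb E\hat Q/\bar Q\to\infty$,*
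$$
\limsup\ \Pr\big(|S|>z_{\alpha/2}\hat Q^{1/2}\big)\le\alpha .
$$

One might hope for the rate $(NT)^{-1/2}$, or for a smaller factor than $p+1$ in $\hat Q$. Neither holds in general.

**Proposition 3.2.** *Consider the impulse response under the fair coin design, with $n=2m(p+1)$. There are populations with $\sigma^2=\mathbb E\hat Q\ge\bar Q/2$ for which $P_N=\lim_{m\to\infty}\Pr(S>0)$ exists and satisfies*
$$
P_1=\frac58,\qquad P_N=\frac12+\frac{1+o(1)}{4\pi(3/2)^{3/2}\sqrt N}\quad\text{as }N\to\infty .
$$

The sign of $S$ does not depend on how $S$ is scaled, so no studentization improves the rate.

**Remark 3.1.** Individualistic assignment cannot be dropped from Theorem 3.1. Take the impulse response with $T=2$, $p=0$ and all outcomes equal to one. Use fair coins in period one. In period two, treat units independently with probability $1/2$ if a majority was treated before, and $1/5$ otherwise. Then $S/\sqrt N$ converges in law to $2Z+(2+\tfrac12\mathbf 1\{Z<0\})Z'$, where $Z'$ is an independent copy of $Z$. This limit is positive with probability greater than $1/2$.

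### 3.3 Panels of any shape

The next result takes the place of the central limit theorem when $N$ is small or the design is not individualistic.

**Theorem 3.2.** *Consider any probabilistic design. The experiment can be constructed jointly with a filtration, a standard Brownian motion $B$ and a stopping time $\rho$ such that $S=B(\rho)$ and, for all $0<\delta\le1$ and $x>0$,*
$$
\Pr\big(\rho>(1+\delta)\hat Q+x\big)\le\exp\Big(-\frac{\delta x}{25L^2}\Big).
$$

### 3.4 Confidence intervals for lag-$p$ average causal effects

Let $\bar\kappa_\alpha=\phi(z_\alpha)/\alpha$ and $h_\alpha=\bar\kappa_\alpha-z_\alpha>0$. Choose a non-stochastic variance budget $q>0$ and $\delta\in(0,1]$, and put $v=(1+2\delta)q$. With $U$ uniform on $[-1,1]$ and independent of the experiment, consider the intervals
$$
I=\Big[\hat{\bar\tau}+(h_\alpha U\pm\bar\kappa_\alpha)\frac{\sqrt v}{Nn}\Big],\qquad
I^0=\Big[\hat{\bar\tau}\pm z_{\alpha/4}\frac{\sqrt v}{Nn}\Big].
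$$

**Proposition 3.3.** *Under any probabilistic design,*
$$
\Pr\big(\hat Q\le q,\ \bar\tau\notin I\big)\le\alpha+\exp\Big(-\frac{\delta^2q}{25L^2}\Big).
$$
*The same bound holds for $I^0$.*

For $\alpha=0.05$, the critical values are $\bar\kappa_\alpha\approx2.063$ and $z_{\alpha/4}\approx2.241$. The budget $q=\bar Q$ is never exceeded, and for it the remainder equals $\exp\{-\delta^2Nn/(100(p+1))\}$. Letting $\delta\to0$ slowly, both intervals are therefore asymptotically valid, uniformly over populations and designs, whenever $Nn/(p+1)\to\infty$.

To adapt to the data, the researcher may fix several budgets, the largest being $\bar Q$, and divide $\alpha$ among them. She then reports the interval for the smallest budget that is at least $\hat Q$. The miscoverage probability is at most the sum of the corresponding bounds.

**Remark 3.2.** One cannot simply set $q=\hat Q$, whatever critical value $\ell$ is used. Take the impulse response with $N=1$, $p=0$ and fair coins. Let the outcome be $M$ up to the first $k$ with $|\sum_{t\le k}(2w_t-1)|>\ell\sqrt k$, and zero afterwards. By the law of the iterated logarithm, $\Pr(|S|>\ell\hat Q^{1/2})\to1$ as $T\to\infty$.

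## 4 Limits on inference over all designs and estimators

In this section, designs need not be individualistic or probabilistic. An estimator $\tilde\tau$ is any function of the observed data and independent randomization.

### 4.1 No central limit theorem with a fixed number of units

**Theorem 4.1.** *Fix $N$, $p$, $M>0$ and a nonzero contrast. For each $T$, take any design and any estimator, and suppose that*
$$
\lim_{x\to\infty}\limsup_{T\to\infty}\ \sup_{\mathbf Y}\ \Pr\big(\sqrt T|\tilde\tau-\bar\tau|>x\big)=0 .
$$
*Then there is $\epsilon>0$ such that, for every large $T$, some population with outcomes in $\{-M,M\}$ satisfies*
$$
\max\Big\{\Pr\big(\sqrt T(\tilde\tau-\bar\tau)>\epsilon\big),\ \Pr\big(\sqrt T(\tilde\tau-\bar\tau)<-\epsilon\big)\Big\}\ge\frac12+\epsilon .
$$
*Along these populations, $(\tilde\tau-\bar\tau)/\hat s$ does not converge to $N(0,1)$ for any positive random scale $\hat s$, even one that uses unobserved potential outcomes.*

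The rate condition holds for $\hat{\bar\tau}$ when $\underline\pi$ is fixed, by Proposition 3.1. Some such condition is needed, because any estimator can be made nearly normal by adding enough Gaussian noise. Together, Theorems 3.1 and 4.1 show that under the assumptions of BRS, with a nondegenerate variance, asymptotic normality is guaranteed exactly when $N\to\infty$.

### 4.2 The shortest confidence interval

We now consider the impulse response. Put $\omega=2M\sqrt{(p+1)/(Nn)}$. The smallest achievable worst-case miscoverage of an interval of half-length $\ell\omega$ is
$$
\mathcal R(\ell)=\inf_{\text{design},\,\tilde\tau}\ \sup_{\mathbf Y}\ \Pr\big(|\tilde\tau-\bar\tau|>\ell\omega\big).
$$

Let $\mathcal Z_N$ be the class of variables $\zeta=N^{-1/2}\sum_{i=1}^NB_i(\rho_i)$. Here $B_i$ is a standard Brownian motion in some filtration, $\rho_i\le1$ is a stopping time of that filtration, and the $N$ filtrations are independent. Define
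$$
\beta_N(\ell)=\inf_\xi\ \sup_{\zeta\in\mathcal Z_N}\Pr(|\zeta+\xi|>\ell),\qquad
\kappa_{N,\alpha}=\inf\{\ell>0:\beta_N(\ell)\le\alpha\},
$$
where the first infimum is over laws of a real variable $\xi$ independent of $\zeta$. The function $\beta_N$ is nonincreasing.

**Theorem 4.2.** *Suppose that $n/(p+1)\to\infty$, where $p$ may grow.*

1. *If $N$ is fixed, then $\mathcal R(\ell)\to\beta_N(\ell)$ at every continuity point $\ell>0$ of $\beta_N$. The same limit is achieved using only the fair coin design and estimators $\hat{\bar\tau}+\omega\xi$ with $\xi$ independent of the data.*
2. *For every finite $N$,*
$$
z_{\alpha/2}<\kappa_{N,\alpha}\le\bar\kappa_\alpha .
$$
3. *If $N\to\infty$, then $\mathcal R(\ell)\to2\{1-\Phi(\ell)\}$ for every $\ell>0$. This limit is achieved by the fair coin design and $\hat{\bar\tau}$.*

For fixed $N$, uniform asymptotic coverage $1-\alpha$ is thus possible if $\ell>\kappa_{N,\alpha}$ and impossible if $\ell<\kappa_{N,\alpha}$. In particular, no design or estimator avoids the factor $\sqrt{p+1}$. Under the fair coin design $\bar Q^{1/2}/(Nn)=\omega$. Hence the explicit 95% interval $I$ with $q=\bar Q$ is asymptotically within $5.3\%$ of the shortest possible length, for every $N$.

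**Remark 4.1.** Taking $N=1$, the fair coin design and $\xi=0$ in the proof shows that the worst-case miscoverage of $[\hat{\bar\tau}\pm\ell\omega]$ tends to $\Pr(\sup_{u\le1}|B(u)|>\ell)$. This is about $0.10$ at $\ell=1.96$. The least favorable populations have $\hat Q=\bar Q$ on every path. So even for $p=0$, and even when the estimated variance is constant, the conservative 95% interval of BRS can have coverage near 90%.

## 5 Conclusion

With unrestricted carryover, asymptotic normality comes from independently assigned units, and a long experiment cannot substitute for them. Valid inference is nevertheless available for panels of any shape, by multiplying the variance bound by $p+1$, fixing a variance budget and slightly raising the critical value. For the impulse response we identified the optimal length exactly. The constant $\kappa_{N,\alpha}$ is given by a variational formula and two bounds; we have not found a closed form. For other contrasts the factor $p+1$ may be conservative, and we have not determined the optimal length.

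## Appendix A. Proofs of main results

### Proof of Proposition 3.1

We begin with a decomposition that is also used for Theorem 3.2. Number the cells $j=1,\dots,NT$ in the order of Section 2.2.

**Lemma A.1.** *There are functions $D_j,A_j,H_j$ of the first $j$ assignments such that $D_j$ and $H_j$ have mean zero given the first $j-1$ assignments, and*
$$
\sum_jD_j=S,\qquad\sum_j(A_j+H_j)\le\hat Q,\qquad D_j^2\le A_j\le L^2,\qquad H_j^2\le L^2A_j .
$$

*Proof.* For $t>p$, index $\mathbf w$ as $(w_{t-p},\dots,w_t)$. For $0\le k\le p+1$, put
$$
X^k_{i,t}=\sum_{\mathbf w}c(\mathbf w)Y_{i,t}(W_{i,1:t-p-1},\mathbf w)\prod_{s=t-p}^{t-k}\frac{\mathbf 1\{W_{i,s}=w_s\}}{\pi_{i,s}(w_s)} .
$$
Then $X^0_{i,t}=\hat\tau_{i,t}$ and $X^{p+1}_{i,t}=\tau_{i,t}$. For $k\le p$, the last factor of the product has conditional mean one, so $\mathbb E[X^k_{i,t}\mid\mathcal G^-_{i,t-k}]=X^{k+1}_{i,t}$. By induction, $|X^k_{i,t}|\le K$.

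Let $\Delta^k_{i,t}=X^k_{i,t}-X^{k+1}_{i,t}$. For the cell $j=(i,s)$, sum over $0\le k\le p$ with $p<s+k\le T$ to define
$$
D_j=\sum_k\Delta^k_{i,s+k},\qquad A_j=(p+1)\sum_k(\Delta^k_{i,s+k})^2,\qquad H_j=2(p+1)\sum_kX^{k+1}_{i,s+k}\Delta^k_{i,s+k}.
$$
Given $\mathcal G^-_{i,s}$, each $X^{k+1}_{i,s+k}$ is known and each $\Delta^k_{i,s+k}$ has mean zero. Telescoping in $k$ gives $\sum_jD_j=S$ and
$$
\sum_j(A_j+H_j)=(p+1)\sum_{i,t}(\hat\tau_{i,t}^2-\tau_{i,t}^2)\le\hat Q .
$$
The remaining bounds follow from the Cauchy–Schwarz inequality and $|\Delta^k_{i,t}|\le2K$. $\square$

The lemma gives $\mathbb ES=0$ and $\sigma^2=\sum_j\mathbb ED_j^2\le\sum_j\mathbb E(A_j+H_j)\le\mathbb E\hat Q$. $\square$

### Proof of Theorem 3.1

The sums $S_i=\sum_t(\hat\tau_{i,t}-\tau_{i,t})$ are independent with mean zero. Split the periods into residue classes modulo $p+1$, of sizes $n_0,\dots,n_p$. Within a class, the summands are martingale differences, each lying conditionally in an interval of length $2K$.

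By the Azuma–Hoeffding inequality, the sum over a nonempty class $r$ exceeds $x$ in absolute value with probability at most $2\exp\{-x^2/(2K^2n_r)\}$. Its fourth moment is therefore at most $16K^4n_r^2$. Hence
$$
\|S_i\|_4\le2K\sum_r\sqrt{n_r}\le2(\bar Q/N)^{1/2},\qquad
\sum_i\mathbb E|S_i|^3\le\sigma\Big(\sum_i\mathbb ES_i^4\Big)^{1/2}\le\frac{4\sigma\bar Q}{\sqrt N}.
$$
The Berry–Esseen theorem for independent summands bounds the Kolmogorov distance by $0.56\,\sigma^{-3}\sum_i\mathbb E|S_i|^3$ (Shevtsova, 2010). This proves the first claim.

Next, $\hat Q$ is a sum of $N$ independent terms in $[0,\bar Q/N]$. Thus $\operatorname{Var}(\hat Q)\le(\bar Q/N)\mathbb E\hat Q$, and $\hat Q/\mathbb E\hat Q\to1$ in probability. Pass to a subsequence on which $\sigma^2/\mathbb E\hat Q\to r\in[0,1]$. If $r=0$, the miscoverage probability tends to zero by Chebyshev's inequality. Otherwise the first claim shows that it tends to $2\{1-\Phi(z_{\alpha/2}/\sqrt r)\}\le\alpha$. $\square$

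### Proof of Proposition 3.2

Write $e_t=2w_t-1$. Put $b_k=1$ for $k\le m$, and $b_k=\mathbf 1\{\sum_{l\le m}e_{l(p+1)}<0\}$ for $m<k\le2m$. For $s=k(p+1)$ and $s\le t\le s+p$, set
$$
Y_{i,t}(w_{1:t})=Me_{t-p}e_sb_k .
$$
Then $\tau_{i,t}=0$ and $\hat\tau_{i,t}=2Me_sb_k$, evaluated on the path of unit $i$. Therefore $S_i=2M(p+1)\sum_ke_{k(p+1)}b_k$, and
$$
\sigma^2=4M^2(p+1)^2N\sum_k\mathbb Eb_k=\mathbb E\hat Q\ge\bar Q/2 .
$$

As $m\to\infty$, $S_i/\{2M(p+1)\sqrt m\}$ converges in law to $\zeta_i=Z_i+\mathbf 1\{Z_i<0\}Z_i'$, where all the normal variables are independent. So $P_N=\Pr(\sum_i\zeta_i>0)$ and $P_1=\frac12+\frac18$.

The $\zeta_i$ are i.i.d. and non-lattice, with mean zero, variance $\mu_2=3/2$ and third moment $\mu_3=-3/\sqrt{2\pi}$. For such variables, the Edgeworth expansion (Feller, 1971, XVI.4, Theorem 1) gives
$$
\Pr\Big(\sum_i\zeta_i\le0\Big)=\frac12+\frac{\mu_3}{6\mu_2^{3/2}\sqrt{2\pi N}}+o(N^{-1/2}).\qquad\square
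$$

### Proof of Theorem 3.2

Take a Brownian motion $B$ and an independent supply of uniform variables. We generate the assignments cell by cell, starting from $\rho_0=0$.

Given the first $j-1$ assignments, $D_j$ has a finitely supported law with mean zero. This law is a mixture of mean-zero laws on pairs $\{-u,u'\}$ with $0\le u,u'\le L$. Draw the pair. Let $t_j$ be the time at which $B(\rho_{j-1}+\cdot)-B(\rho_{j-1})$ first hits it, and put $\rho_j=\rho_{j-1}+t_j$. Then draw the $j$-th assignment from its conditional law given the earlier assignments and given that $D_j$ equals the value hit.

The assignments have the correct joint law, and $S=B(\rho)$ with $\rho=\rho_{NT}$. Moreover, $\rho$ is a stopping time for the filtration of $B$ enlarged at time zero by the uniforms.

Let $\mathbb E_{j-1}$ condition on everything generated in the first $j-1$ steps, and put $a_j=\mathbb E_{j-1}A_j$. Then $\mathbb E_{j-1}t_j=\mathbb E_{j-1}D_j^2\le a_j$. The exit time $t$ from a subinterval of $[-L,L]$ has mean at most $L^2$ from every starting point $y$. The Markov property gives $\mathbb E^yt^r=r\,\mathbb E^y\int_0^t\mathbb E^{B(u)}[t^{r-1}]\,du$, so by induction $\mathbb E^yt^r\le r!L^{2r-2}\mathbb E^yt$. Hence
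$$
\mathbb E_{j-1}t_j^r\le r!\,L^{2r-2}a_j .
$$

Let $V_j=t_j-(1+\delta)(A_j+H_j)$. Then $\mathbb E_{j-1}V_j\le-\delta a_j$. By Lemma A.1, $(1+\delta)|A_j+H_j|\le4LA_j^{1/2}$ and $A_j\le L^2$. So for $r\ge2$,
$$
\mathbb E_{j-1}|V_j|^r\le2^{r-1}(r!+4^r)L^{2r-2}a_j .
$$
Put $\lambda=\delta/(25L^2)$, so that $\lambda L^2\le1/25$. Expanding the exponential,
$$
\mathbb E_{j-1}\exp(\lambda V_j)\le1-\lambda\delta a_j+\lambda^2L^2a_j\sum_{r\ge2}\frac{2^{r-1}}{25^{r-2}}\Big(1+\frac{4^r}{r!}\Big).
$$
Since $4^r/r!<11$, the series is at most $18+24\sum_{l\ge1}(2/25)^l<25$. The right side is therefore at most one, and $\mathbb E\exp(\lambda\sum_jV_j)\le1$. Finally, $\sum_jV_j\ge\rho-(1+\delta)\hat Q$, and Markov's inequality gives the result. $\square$

### Proof of Proposition 3.3

By Theorem 3.2 with $x=\delta q$, the event $\{\hat Q\le q,\ \rho>v\}$ has probability at most the stated remainder. On $\{\rho\le v\}$ we have $S/\sqrt v=\zeta:=B(\rho\wedge v)/\sqrt v$. The reflection principle gives $\Pr(|\zeta|>z_{\alpha/4})\le\alpha$, which proves the claim for $I^0$.

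For $I$, every real $x$ satisfies
$$
\Pr(|x+h_\alpha U|>\bar\kappa_\alpha)\le f(x):=\frac{(x-z_\alpha)^++(-x-z_\alpha)^+}{2h_\alpha}.
$$
By optional stopping, $\zeta$ is a conditional expectation of a standard normal variable. Since $f$ is convex, Jensen's inequality gives
$$
\Pr(|\zeta+h_\alpha U|>\bar\kappa_\alpha)\le\mathbb Ef(Z)=\frac{\phi(z_\alpha)-\alpha z_\alpha}{h_\alpha}=\alpha. \tag{A.1}
$$
This proves the claim for $I$. $\square$

### Proof of Theorem 4.1

We first prove a convolution lemma, which is also used for Theorem 4.2. It covers two cases, each with its own amplitude $a$:

- (a) any nonzero contrast, with $a=M\sum_{\mathbf w}|c(\mathbf w)|$;
- (b) the impulse response, with $a=2M(p+1)$.

Fix $N$ and an integer $J\ge1$. Put $m=\lfloor n/(J(p+1))\rfloor$ and $\omega_*=a\sqrt{NJm}/(Nn)$. Let $\mathcal Z_{N,J}\subset\mathcal Z_N$ consist of the variables for which every $J\rho_i$ is integer-valued.

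**Lemma A.2.** *Suppose $m\to\infty$, and take any sequence of designs and estimators. There are a subsequence and a variable $\xi$ in $[-\infty,\infty]$ with the following property. For every $\zeta\in\mathcal Z_{N,J}$, there are priors on populations with outcomes in $\{-M,M\}$ under which, along the subsequence,*
$$
(\tilde\tau-\bar\tau)/\omega_*\xrightarrow{d}\zeta+\xi,\qquad\text{with }\zeta\text{ and }\xi\text{ independent.}
$$

The law of $\xi$ does not depend on $\zeta$. The reason is that the priors can stop the estimation error from accumulating without changing the law of the data.

*Proof.* **Step 1: the populations.** Each unit has rounds $k=1,\dots,Jm$, and round $k$ is attached to period $s=k(p+1)$. It has a fixed sign $\eta_{ik}$ and a switch $d_{ik}\in\{0,1\}$. The switch may depend on the unit's assignments up to period $(k-1)(p+1)$. Set
$$
\chi_{ik}=\eta_{ik}\ \text{ if }d_{ik}=1,\qquad \chi_{ik}=\eta_{ik}e_{ik}\ \text{ if }d_{ik}=0,
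$$
where the sign $e_{ik}$ and the outcomes are defined as follows.

- In case (a), $e_{ik}$ is the sign of $c(w_{i,s-p:s})$, with $\operatorname{sign}0=1$, and $Y_{i,s}=Me_{ik}\chi_{ik}$.
- In case (b), $e_{ik}=2w_{i,s}-1$, and $Y_{i,t}=M(2w_{i,t-p}-1)\chi_{ik}$ for $s\le t\le s+p$.

All other outcomes equal $M$ and contribute no causal effect. In case (a), $\tau_{i,s}=a\,d_{ik}\eta_{ik}$. In case (b), each window $[t-p,t]$ with $s\le t\le s+p$ contains $s$ and starts after period $(k-1)(p+1)$, so $\tau_{i,t}=2Md_{ik}\eta_{ik}$. In both cases,
$$
\bar\tau=\frac a{Nn}\sum_{i,k}d_{ik}\eta_{ik},
$$
and observing the data is equivalent to observing $(W,\chi)$.

**Step 2: the prior.** Divide the rounds of each unit into $J$ consecutive blocks of length $m$. Independently for each unit $i$ and block $j$, draw $\theta_{ij}$ with
$$
(1+\theta_{ij})/2\sim\operatorname{Beta}(\sqrt m,\sqrt m),
$$
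so that $\mathbb E|\theta_{ij}|\to0$. Also draw independent uniforms $U_{i1},\dots,U_{iJ}$ and $U'_{i0},\dots,U'_{i,J-1}$ on $(0,1)$.

Given $\theta$, draw independent pairs $(\eta_{ik},d^0_{ik})$. For a round in block $j$, the pair is $(\operatorname{sign}\theta_{ij},1)$ with probability $|\theta_{ij}|$. Otherwise $d^0_{ik}=0$ and $\eta_{ik}$ is a fair sign.

Each block is *live* or *dead*. We set $d_{ik}=d^0_{ik}$ in a live block and $d_{ik}=1$ in a dead block. The status of a block is a function of $\theta$, the uniforms and the same unit's $\chi$ in earlier blocks, specified in Step 3. Once all the draws are fixed, this recursion defines a population satisfying Assumption 1.

Condition on $\theta$ and the uniforms. The pairs of round $k$ affect no outcome before period $k(p+1)$. They are therefore independent of all earlier $\chi$ and all assignments through that period. Given these, $\chi_{1k},\dots,\chi_{Nk}$ are independent signs with means $\theta_{1j},\dots,\theta_{Nj}$, whether their blocks are live or dead. Thus the probability of the data is
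$$
g(W,\chi)\prod_{i,j}\ \prod_{k\in\text{block }j}\frac{1+\theta_{ij}\chi_{ik}}2, \tag{A.2}
$$
where $g$ is the product of the design's assignment probabilities. It follows that the law of $(\theta,W,\chi)$ does not depend on the status rule, and that the uniforms are independent of $(\theta,W,\chi)$. Also, the $\chi_{ik}$ are independent given $\theta$.

**Step 3: the status rule.** Let $\bar\chi_{ij}$ be the block average and put $\hat G_{ij}=\sqrt m(\bar\chi_{ij}-\theta_{ij})$. Let $F$ be the distribution function of $\hat G_{ij}$ given $\theta_{ij}$, and define
$$
G_{ij}=\Phi^{-1}\big((1-U_{ij})F(\hat G_{ij}-)+U_{ij}F(\hat G_{ij})\big).
$$
The $G_{ij}$ are exactly independent standard normal variables. Since $\sup|F-\Phi|\to0$ in probability, $G_{ij}-\hat G_{ij}\to0$ in probability.

Let $(B_i,\rho_i)$ represent the given $\zeta$. Put $G^*_{ij}=\sqrt J\{B_i(j/J)-B_i((j-1)/J)\}$, and for $0\le j<J$ let
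$$
\psi_{ij}(x)=\Pr(J\rho_i=j\mid J\rho_i\ge j,\ G^*_{i,1:j}=x).
$$
Let $r_i$ be the first $j\in\{0,\dots,J-1\}$ with $U'_{ij}\le\psi_{ij}(G_{i,1:j})$, or $J$ if there is none. Declare block $j$ live if $j\le r_i$. This depends only on earlier blocks, as required.

Each Brownian increment is independent of its past. By induction on $j$, $(r_i,G_{i,1:r_i})$ therefore has the law of $(J\rho_i,G^*_{i,1:J\rho_i})$. Hence
$$
\zeta'=(NJ)^{-1/2}\sum_i\sum_{j\le r_i}G_{ij}
$$
has the law of $\zeta$.

**Step 4: a reference statistic.** Let $\tau^0=a\sum_{i,k}\chi_{ik}/(Nn)$, which is a function of the data. Then
$$
(\tau^0-\bar\tau)/\omega_*=(NJm)^{-1/2}\sum_{i,k}(\chi_{ik}-d_{ik}\eta_{ik}).
$$
A dead block contributes zero to the sum. A live block contributes $\sqrt m\,\hat G_{ij}-\sum_k(d^0_{ik}\eta_{ik}-\theta_{ij})$. The last sum has second moment at most $m\,\mathbb E|\theta_{ij}|=o(m)$. Therefore $(\tau^0-\bar\tau)/\omega_*=\zeta'+o_p(1)$.

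**Step 5: asymptotic independence.** By (A.2), given the data, the variables $(1+\theta_{ij})/2$ are independent with beta laws whose parameters are $\sqrt m+m(1\pm\bar\chi_{ij})/2$. The posterior mean of $\theta_{ij}$ is $m\bar\chi_{ij}/(m+2\sqrt m)$, so that of $\hat G_{ij}$ is at most $2|\bar\chi_{ij}|$ in absolute value.

Since $\bar\chi_{ij}\to0$ in probability, the posterior mean of $\hat G_{ij}$ tends to zero and its posterior variance tends to one. A standardized beta law converges to the normal law when both parameters diverge. So the conditional law of $\hat G$ given the data converges weakly, in probability, to the standard normal law on $\mathbb R^{NJ}$.

The variable $\xi_T=(\tilde\tau-\tau^0)/\omega_*$ is a function of the data and independent randomization. Its law thus does not depend on $\zeta$. Choose a subsequence on which it converges in law to some $\xi$ in the compact space $[-\infty,\infty]$. Then $(\xi_T,G,U')$ converges to a limit with three independent components.

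Now $\zeta'$ is a fixed measurable function of $(G,U')$, and the law of $(G,U')$ does not change along the sequence. Approximating this function in probability by continuous functions shows that $(\xi_T,\zeta')$ converges to an independent pair $(\xi,\zeta)$. Step 4 completes the proof. $\square$

We now prove the theorem. If it fails, there is a subsequence and $\epsilon_T\to0$ such that both probabilities in its statement, with $\epsilon=\epsilon_T$, are below $\frac12+\epsilon_T$ for every population with outcomes in $\{-M,M\}$. The same then holds under every prior on these populations.

Apply case (a) of Lemma A.2 to this subsequence with $J=2$. Since $\sqrt T\omega_*$ has a positive finite limit, the rate condition makes $\xi$ finite almost surely.

For a Borel set $\Gamma\subset\mathbb R$, define $\zeta_\Gamma\in\mathcal Z_{N,2}$ by taking $\rho_i=1$ for $i\ge2$ and
$$
\rho_1=\tfrac12\ \text{ if }B_1(\tfrac12)/\sqrt N\in\Gamma,\qquad\rho_1=1\ \text{ otherwise}. \tag{A.3}
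$$
The law of $\zeta_\Gamma+\xi$ is continuous. So our supposition gives $\Pr(\zeta_\Gamma+\xi>0)=\frac12$ for every $\Gamma$.

Let $\xi'=\xi+N^{-1/2}\sum_{i\ge2}B_i(1)$. Let $G$ be independent of $\xi'$ and normal with mean zero and variance $1/(2N)$. Subtracting the identity for $\Gamma=\emptyset$ gives
$$
\int_\Gamma\big\{\Pr(x+\xi'>0)-\Pr(x+G+\xi'>0)\big\}\Pr(G\in dx)=0\quad\text{for every }\Gamma .
$$
Thus $\xi'$ and $\xi'+G$ have the same law. This is impossible, because the characteristic function of $\xi'$ is nonzero near the origin and that of $G$ is less than one away from the origin. $\square$

### Proof of Theorem 4.2

**Part 1, upper bound.** Use the fair coin design, so that $(\hat{\bar\tau}-\bar\tau)/\omega=S/\bar Q^{1/2}$. Apply Theorem 3.2 independently to each unit and rescale time by $\bar Q/N$. This gives
$$
\frac S{\bar Q^{1/2}}=N^{-1/2}\sum_iB_i(\rho_i),\qquad\Pr(\rho_i>1+2\delta)\le\exp\Big(-\frac{\delta^2n}{100(p+1)}\Big).
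$$
By continuity of Brownian paths, replacing each $\rho_i$ by $\rho_i\wedge1$ changes the sum by $o_p(1)$, uniformly over populations. The resulting variable belongs to $\mathcal Z_N$. Using the estimators $\hat{\bar\tau}+\omega\xi$, we obtain $\limsup\mathcal R(\ell)\le\beta_N(\ell-\epsilon)$ for every $\epsilon\in(0,\ell)$.

**Part 1, lower bound.** Take a subsequence attaining $\liminf\mathcal R(\ell)$, and designs and estimators within $o(1)$ of the infimum. Apply case (b) of Lemma A.2, noting that $\omega_*/\omega\to1$.

Given $\zeta\in\mathcal Z_N$, replace each $\rho_i$ by $\lceil J\rho_i\rceil/J$. This gives $\zeta_J\in\mathcal Z_{N,J}$ with $\mathbb E(\zeta-\zeta_J)^2\le1/J$. Let $\xi_0$ equal $\xi$ when $\xi$ is finite, and zero otherwise. A supremum over populations is at least any prior average, so the portmanteau theorem and Chebyshev's inequality give
$$
\liminf\mathcal R(\ell)\ge\Pr(|\zeta_J+\xi|>\ell)\ge\Pr(|\zeta+\xi_0|>\ell+\epsilon)-\frac1{J\epsilon^2}.
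$$
Since $\xi_0$ does not depend on $\zeta$, the supremum of the right side over $\zeta$ is at least $\beta_N(\ell+\epsilon)-1/(J\epsilon^2)$. Let $J\to\infty$, and then let $\epsilon\to0$ in both bounds.

**Part 2.** Every $\zeta\in\mathcal Z_N$ is a conditional expectation of the standard normal variable $N^{-1/2}\sum_iB_i(1)$. So (A.1) applies and gives $\kappa_{N,\alpha}\le\bar\kappa_\alpha$.

For the strict lower bound, write $z=z_{\alpha/2}$, $v_0=(N-1)/N$ and $v_1=v_0+1/(2N)$. Comparing Gaussian tails, there is $x_0$ such that
$$
\Pr(|x+\sqrt{v_0}Z|\le z)<\Pr(|x+\sqrt{v_1}Z|\le z)\quad\text{for all }x>x_0 .
$$
Take $\Gamma=(x_0,\infty)$ in (A.3). Conditioning on $B_1(\frac12)/\sqrt N=x$ shows that $\Pr(|\zeta_\Gamma|\le z)<\Pr(|Z|\le z)=1-\alpha$.

Let $g_0(b)=\Pr(|Z+b|\le z)$ and $g_1(b)=\Pr(|\zeta_\Gamma+b|\le z)$. By continuity, $\sup_{|b|\le b_0}g_1(b)<1-\alpha$ for some $b_0>0$. Also $g_0\le1-\alpha$ everywhere, and $\sup_{|b|\ge b_0}g_0(b)<1-\alpha$. So for small $\lambda>0$,
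$$
\sup_b\{(1-\lambda)g_0(b)+\lambda g_1(b)\}<1-\alpha .
$$
Both distribution functions are uniformly continuous, so this inequality persists when $z$ is replaced by some $\ell>z$. Both $Z$ and $\zeta_\Gamma$ belong to $\mathcal Z_N$. Averaging over $b=\xi$ therefore gives $\beta_N(\ell)>\alpha$, and hence $\kappa_{N,\alpha}\ge\ell>z$.

**Part 3.** Under the fair coin design, take any sequence of populations and pass to a subsequence with $\sigma^2/\bar Q\to r\in[0,1]$. Chebyshev's inequality if $r=0$, and Theorem 3.1 otherwise, give
$$
\limsup\Pr(|S|>\ell\bar Q^{1/2})\le2\{1-\Phi(\ell)\}.
$$

For the lower bound, use the construction of Lemma A.2 with $J=1$, but put all $Nm$ rounds in one block that is always live. Give this block a single $\theta$ with $(1+\theta)/2\sim\operatorname{Beta}(\sqrt{Nm},\sqrt{Nm})$. The likelihood (A.2) and Steps 4 and 5 apply to this block with $Nm$ in place of $m$. They show that, for any designs and estimators, $(\tilde\tau-\bar\tau)/\omega$ converges along subsequences to $Z+\xi$ with $\xi$ independent of $Z$. Since $\Pr(|Z+\xi|>\ell)\ge2\{1-\Phi(\ell)\}$, the result follows. $\square$
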